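\documentclass[12pt,reqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}{Problem}[section]
\theoremstyle{definition}
\newtheorem*{remark*}{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\sM}{\mathscr{M}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\hZ}{\widehat{Z}}
\newcommand{\bz}{\boldsymbol{z}}
\newcommand{\bp}{\boldsymbol{p}}
\newcommand{\bc}{\boldsymbol{c}}
\newcommand{\bg}{\boldsymbol{\gamma}}
\DeclareMathOperator{\Quot}{Quot}
\DeclareMathOperator{\Coh}{Coh}
\DeclareMathOperator{\Var}{Var}
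\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Surj}{Surj}
\DeclareMathOperator{\len}{len}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\Span}{span}

\title[Elliptic curves in zeta functions of plane curve singularities]{Elliptic curves in the Cohen--Lenstra and Quot zeta functions of plane curve singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the motivic Cohen--Lenstra zeta function of a reduced plane curve singularity, as well as its Quot zeta functions in all large ranks, can fail to have polynomial point counts. This settles a problem of Huang and Jiang in the negative. In fact, every elliptic curve over $\overline{\Q}$ occurs in the cohomology of the variety of commuting nilpotent matrices with $f(A,B)=0$ for some reduced germ $f$.
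\end{abstract}

\maketitle

\section{Introduction}

This paper asks how far the connection between plane curve singularities and $q$-series extends. Let $\K$ be a field, let $f\in\K[x,y]$ vanish at the origin, and put $R:=\K[[x,y]]/(f)$. Write $\Quot_{R^{\oplus N},n}$ for the variety of submodules of $R^{\oplus N}$ of colength $n$, and $\Coh_n(R)$ for the stack of $R$-modules of length $n$. The \emph{Quot zeta function} and the \emph{motivic Cohen--Lenstra zeta function} \cite{Hua2023,HJ2023} are
\begin{align*}
Z_{R^{\oplus N}}(t):=\sum_{n\ge0}[\Quot_{R^{\oplus N},n}]\,t^n,\qquad
\hZ_R(t):=\sum_{n\ge0}[\Coh_n(R)]\,t^n.
\end{align*}
The second series enumerates the solutions of a matrix equation, because $[\Coh_n(R)]=[\sM_n(f)]/[\GL_n]$ for
\begin{align*}
\sM_n(f):=\big\{(A,B)\in\Mat_n^2:\ \text{$A,B$ nilpotent},\ AB=BA,\ f(A,B)=0\big\}.
\end{align*}

Let $\LL:=[\mathbb{A}^1]$ and $(a;q)_n:=\prod_{i=0}^{n-1}(1-aq^i)$. Huang and Jiang \cite{HJ2023} computed both zeta functions for the $(2,n)$ torus knots and links, and obtained series in $t$ and $\LL$. For the link $f=y(y-x^k)$, Chern \cite{Che2024} brought the answer to the Rogers--Ramanujan form
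\begin{align*}
\hZ_R(t)=\frac{1}{(t\LL^{-1};\LL^{-1})_\infty}\sum_{n_k\ge\cdots\ge n_1\ge n_0=0}\frac{t^{2\sum_i n_i}\,\LL^{-\sum_i n_i^2}}{(t\LL^{-1};\LL^{-1})_{n_1}\prod_{i=1}^k(\LL^{-1};\LL^{-1})_{n_i-n_{i-1}}}.
\end{align*}
The inert analog is due to Chern and Huang \cite{CH2025}. For all torus knots, Huang, Jiang and Oblomkov \cite{HJO2026a} conjectured a product formula for $\hZ_R(1)$, which was proved by Huang, Lau and Ono \cite{HLO2026}. One special value of each zeta function is now known for every unibranch singularity \cite{Obl2026}.

\begin{theorem}[Oblomkov]
Let $R$ be a plane branch over $\F_q$ with normalization $\F_q[[T]]$. Then $(q^{-1};q^{-1})_N\,Z_{R^{\oplus N}}(q^{-N})$ is a Laurent polynomial in $q$ determined by $N$ and the multiplicity sequence, and $\hZ_R(1)$ is an explicit infinite product of Rogers--Ramanujan type.
\end{theorem}

Here motives are replaced by point counts. The proof builds on the work of Kivinen and Tsai \cite{KT2022} in rank one; see also \cite{Mot2026} for motivic results on plane branches. The behavior of the individual coefficients is the subject of a problem raised in \cite[\S1.3]{HJ2023}.

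\begin{problem}[Huang--Jiang]\label{prob}
Do the Quot zeta functions of every planar singularity have polynomial point counts?
\end{problem}

The answer is no, even if all branches are rational and congruence conditions are allowed.

\begin{theorem}\label{th:main}
There are an integer $n$ and a reduced germ $f\in\Q[x,y]$, all of whose branches are defined over $\Q$, with the following property. For $X=\sM_n(f)$, and for $X=\Quot_{R^{\oplus N},n}$ with all but finitely many $N$:
\begin{enumerate}
\item[(i)] there is no polynomial $P$ and no modulus $m$ such that $|X(\F_p)|=P(p)$ for all large primes $p\equiv1\pmod m$;
\item[(ii)] there is no relation $b(\LL)[X_\C]=a(\LL)$ in $K_0(\Var_\C)$ with integer polynomials $a$ and $b\ne0$.
\end{enumerate}
In particular, Problem \ref{prob} has a negative answer.
\end{theorem}

Thus no $q$-series in $t$ and $\LL$, multisum or otherwise, expresses $\hZ_R(t)$ for a general plane curve. The obstruction comes from elliptic curves. We say that an elliptic curve $E$ over $\overline\Q$ \emph{occurs in} a variety $X$ over a number field if, on all small open subgroups of the Galois group, an irreducible constituent of some Tate twist of $H^1(E)$ has nonzero multiplicity in $\sum_i(-1)^i[H^i_c(X)]$. Details are given in Section \ref{sec:pre}.

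\begin{theorem}\label{th:every}
For every elliptic curve $E$ over $\overline\Q$, there are a reduced germ $f\in\overline\Q[x,y]$ and an integer $n$ such that $E$ occurs in $\sM_n(f)$, and in $\Quot_{R^{\oplus N},n}$ for all but at most $n$ values of $N$.
\end{theorem}

Elliptic curves have obstructed polynomiality before, in the Bernstein--Kazhdan affine Springer fiber for $\operatorname{Sp}_6$ \cite[Appendix]{KL1988} and in du Sautoy's nilpotent group \cite{duS2001}. The difficulty here is cancellation. Finite modules over $\K[[x,y]]$ cannot be classified, and an elliptic curve inside one stratum of $\sM_n(f)$ says nothing about the total count. We therefore prove an exact identity in which everything else cancels.

For $\bz=(\bp,\bc)=(p_1,\dots,p_4,c_1,\dots,c_4)$, put
\begin{align*}
G_{\bp}:=\prod_{i=1}^4(y-p_ix),\qquad G_{\bc}:=\prod_{i=1}^4(y-c_ix).
\end{align*}
In the projective plane of binary quadratic forms $P$, define the cubic
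\begin{align}\label{eq:cubic}
E_{\bz}:\quad\det\big(x^2P,\ xyP,\ y^2P,\ G_{\bp},\ G_{\bc}\big)=0,
\end{align}
the determinant being taken in the five-dimensional space of quartic forms. Its points are the quadratic factors of the members of the pencil spanned by $G_{\bp}$ and $G_{\bc}$. Given a second tuple $\bz'$ and $I\subseteq\{1,\dots,8\}$, let $\bz^I$ have entries $z_i'$ for $i\in I$ and $z_i$ otherwise. For any function $\Phi$ we set
\begin{align*}
\Delta\Phi(\bz):=\sum_I(-1)^{|I|}\Phi(\bz^I).
\end{align*}

\begin{theorem}\label{th:identity}
There are finitely many triples $(\alpha_s,n_s,f_s)$, with $\alpha_s\in\Q(q)$, $n_s\ge0$ and $f_s\in\Z[\bz][x,y]$, with the following properties.
\begin{enumerate}
\item[(i)] If $\K\subseteq\C$ and $\bz\in\K^8$ has distinct entries, then $f_s(\bz)$ is a reduced germ with $13$ branches, all defined over $\K$. Its equisingularity type does not depend on $\bz$.
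\item[(ii)] If $\bz,\bz'\in\F_q^8$ have sixteen distinct entries, then
\begin{align}\label{eq:identity}
\Delta|E_{\bz}(\F_q)|=\sum_s\alpha_s(q)\,\Delta\big|\sM_{n_s}(f_s(\bz))(\F_q)\big|.
\end{align}
\end{enumerate}
\end{theorem}

The two sides of \eqref{eq:identity} are linked by a count of submodules. Let $\cO:=\F_q[[x]]$. For $\bg=(\gamma_1,\dots,\gamma_r)\in(x\cO)^r$, let $L(\bg)$ be the random $\F_q[[x,y]]$-module $\cO^r$ on which $y$ acts by an upper triangular matrix with diagonal $\bg$ and independent Haar distributed entries above the diagonal. Let $W_d(\bg)$ be the expected number of submodules of $L(\bg)$ of colength $d$.

\begin{theorem}\label{th:W}
Let $d\ge1$, let $\gamma_1,\dots,\gamma_r\in x\F_q[x]$ be distinct, and put $\delta:=\sum_{i<j}\val(\gamma_i-\gamma_j)$. Then $W_d(\bg)$ is a finite $\Q(q)$-linear combination of numbers $|\sM_n(f)(\F_q)|$ with
\begin{align}\label{eq:shape}
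f=(x^a-y^b)\prod_{i=1}^r\big((y-\gamma_i)^2-x^{2D_i+1}\big),
\end{align}
where $b>a\ge1$ are coprime and $D_i>\delta$. The coefficients and the integers $n,a,b,D_i$ depend only on $(r,d,\delta)$.
\end{theorem}

The identity \eqref{eq:identity} has one more consequence, which should be compared with the invariance of $\hZ_R(1)$ for branches.

\begin{theorem}\label{th:top}
There are two equisingular reduced plane curve germs over $\Q$ whose Cohen--Lenstra zeta functions differ, both motivically over $\C$ and over $\F_p$ for infinitely many $p$.
\end{theorem}

These failures take place in the moduli spaces themselves. By contrast, Su's counterexample \cite{Su2026} to the Oblomkov--Rasmussen--Shende conjecture comes from odd classes on the side of link homology. Our germs are reducible and have very large multiplicity. We do not decide Problem \ref{prob} for torus knots, or for a prescribed small rank $N$.

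\section{Prerequisites}\label{sec:pre}

Until the end of Section \ref{sec:assemble}, we write $S:=\F_q[[x,y]]$ and $\fm:=(x,y)$. Modules are finitely generated $S$-modules unless another ring is named. We use $\len$ for length, $\val$ for the valuation of $\cO$, and $\EE$ for expectation. The Haar measure on $\cO$ has total mass one.

For functions $X,Y$ on isomorphism classes of finite modules, put
\begin{align*}
(X*Y)(Q):=\sum_{M\subseteq Q}X(M)\,Y(Q/M),\qquad
\langle X,Y\rangle:=\sum_Q\frac{X(Q)Y(Q)}{|\Aut Q|}.
\end{align*}
The \emph{Hall product} $*$ is associative. In the pairing, one function will always have finite support. We need \emph{Riedtmann's formula} \cite{Rie1994}.

\begin{lemma}[Riedtmann's formula]\label{le:Riedtmann}
Let $X$ and $Y$ have finite support, and let $Q_\xi$ denote the middle term of an extension $\xi$. Then
\begin{align*}
\langle X*Y,\Phi\rangle=\sum_{M,Q}\frac{X(M)\,Y(Q)}{|\Aut M|\,|\Aut Q|}\sum_{\xi\in\Ext^1(Q,M)}\frac{\Phi(Q_\xi)}{|\Hom(Q,M)|}.
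\end{align*}
\end{lemma}

We also need the split case of the \emph{Weyl integration formula}.

\begin{lemma}[Weyl integration]\label{le:Weyl}
Let $\Theta\subset\cO^r$ be a product of $r$ pairwise disjoint balls, and let $\delta$ be the constant value of $\sum_{i<j}\val(\theta_i-\theta_j)$ on $\Theta$. Let $\Omega\subset\Mat_r(\cO)$ consist of the matrices with characteristic polynomial $\prod_i(y-\theta_i)$ for some $\theta\in\Theta$. If $\Phi$ is bounded, measurable and invariant under $\GL_r(\cO)$-conjugation, then
\begin{align*}
\int_\Omega\Phi(\Gamma)\,d\Gamma=\frac{q^{-\delta}(q^{-1};q^{-1})_r}{(1-q^{-1})^r}\int_\Theta\EE\,\Phi(\Gamma_\theta)\,d\theta,
\end{align*}
where $\Gamma_\theta$ is a Haar random upper triangular matrix with diagonal $\theta$.
\end{lemma}

\begin{proof}
Each $\Gamma\in\Omega$ preserves exactly one complete flag of direct summands of $\cO^r$ whose sequence of eigenvalues lies in $\Theta$. The map that forgets the flag has Jacobian $\prod_{i<j}(\theta_i-\theta_j)$ up to a unit. The $\cO$-points of the flag variety have volume $(q^{-1};q^{-1})_r/(1-q^{-1})^r$.
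\end{proof}

Finally, we explain how elliptic curves are detected. Fix a prime $l$ and use \'etale cohomology over $\overline\Q$ with coefficients in $\overline\Q_l$. Given an elliptic curve $E$ over $\overline\Q$, pass to a small open subgroup of the Galois group and choose a constituent $\rho$ of $H^1(E)$ that stays irreducible on all smaller open subgroups. For a variety $X$ over a number field, define
\begin{align*}
m_E(X):=\sum_{i,k}(-1)^i\,\big[H_c^i(X):\rho(-k)\big]\,u^k\in\Z[u^{\pm1}].
\end{align*}
The multiplicities are taken on a sufficiently small open subgroup. They stabilize, because they are bounded and cannot decrease under restriction. If $m_E(X)\ne0$, then $E$ occurs in $X$.

\begin{lemma}\label{le:mult}
Let $X_s$ be finitely many varieties over a number field $\K$.
\begin{enumerate}
\item[(i)] Suppose that $a_s\in\Q(u)$ and that $\sum_sa_s(q)|X_s(\F_q)|=0$ for the residue fields $\F_q$ of a set of primes of $\K$ of density one. Then $\sum_sa_s(u)\,m_E(X_s)=0$.
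\item[(ii)] The same conclusion holds if $a_s\in\Z[u]$ and $\sum_sa_s(\LL)[X_{s,\C}]=0$ in $K_0(\Var_\C)$.
\item[(iii)] A point has $m_E=0$. A smooth projective curve $E'$ of genus one has $m_E(E')\ne0$ if and only if it is isogenous to $E$ over $\overline\Q$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), clear denominators. By the Grothendieck--Lefschetz trace formula and Chebotarev's theorem, the relation holds between virtual Galois representations, with $q$ replaced by $\overline\Q_l(-1)$; see \cite[Chapters 4--6]{Ser2012}. Now take multiplicities. A relation as in (ii) is defined over a finitely generated $\K$-algebra. It therefore specializes to a number field, and (i) applies. For (iii), note that $\rho(-k)$ has weight $2k+1$. So only $H^1(E')$ and $k=0$ can contribute, and the claim follows from Faltings' theorem \cite{Fal1983}.
\end{proof}

\section{Random lattices and Theorem \ref{th:W}}

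For $\gamma\in x\cO$ and $\mu\ge0$, let $e_{\gamma,\mu}(Q)$ be the number of isomorphisms $S/(y-\gamma,x^\mu)\to Q$. This function depends only on $\gamma$ modulo $x^\mu$.

\begin{lemma}\label{le:surj}
For every finite module $Q$,
\begin{align}\label{eq:surj}
\EE\,|\Surj(L(\bg),Q)|=\sum_{\mu_1+\dots+\mu_r=\len Q}(e_{\gamma_1,\mu_1}*\dots*e_{\gamma_r,\mu_r})(Q).
\end{align}
Consequently,
\begin{align}\label{eq:W-Hall}
W_d(\bg)=\sum_{\mu_1+\dots+\mu_r=d}\langle e_{\gamma_1,\mu_1}*\dots*e_{\gamma_r,\mu_r},1\rangle,
\end{align}
and $W_d(\bg)$ depends only on $\bg$ modulo $x^d$.
\end{lemma}

\begin{proof}
The module $L(\bg)$ arises from $L^-:=L(\gamma_1,\dots,\gamma_{r-1})$ by adjoining a generator $v$ with $(y-\gamma_r)v=\eta$, where $\eta\in L^-$ is Haar random. Fix $M\subseteq Q$ and a surjection $\phi:L^-\to M$. To extend $\phi$ to a surjection onto $Q$, we need $w\in Q$ that generates $Q/M$ and satisfies $(y-\gamma_r)w=\phi(\eta)$.

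There are $|M|\sum_\mu e_{\gamma_r,\mu}(Q/M)$ elements $w$ that generate $Q/M$ and satisfy $(y-\gamma_r)w\in M$. Each succeeds with probability $1/|M|$, because $\phi(\eta)$ is uniform in $M$. Summing over $M$ and $\phi$ gives \eqref{eq:surj} by induction on $r$. Dividing by $|\Aut Q|$ and summing over $Q$ gives \eqref{eq:W-Hall}.
\end{proof}

For $h\in\F_q[x,y]$, the point-counting Cohen--Lenstra series is
\begin{align*}
\hZ_h(t):=\sum_{Q:\,hQ=0}\frac{t^{\len Q}}{|\Aut Q|}=\sum_{n\ge0}\frac{|\sM_n(h)(\F_q)|}{|\GL_n(\F_q)|}\,t^n.
\end{align*}
Let $\hZ_h^{(r)}(t)$ be the part of the first sum with $\len(Q/xQ)=r$. This refinement can be recovered by adding a thick line to the curve. The method of the next lemma goes back to Feit and Fine \cite{FF1960}. Huang \cite{Hua2024} treated the curves $x^a$ and $x^ay$, and \cite{HJO2026b} contains the analog for Hilbert schemes.

\begin{lemma}\label{le:thick}
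For $a\ge1$,
\begin{align}\label{eq:thick}
\hZ_{x^ah}(t)\prod_{i=1}^a(t^iq^{-1};q^{-1})_\infty=\sum_{r\ge0}t^{ar}\,\hZ^{(r)}_h(t).
\end{align}
Consequently, each coefficient of $\hZ_h^{(r)}(t)$ is a finite $\Q(q)$-linear combination of numbers $|\sM_n((x^a-y^b)h)(\F_q)|$ with coprime $b>a$. The coefficients and the integers $n,a,b$ do not depend on $h$.
\end{lemma}

\begin{proof}
Let $Q_\lambda$ be the $\cO$-module with $m_i$ summands $\cO/x^i$. The quotient of $\End_\cO Q_\lambda$ by its radical is $\prod_i\Mat_{m_i}(\F_q)$. Hence
\begin{align*}
\hZ_f(t)=\sum_\lambda\frac{t^{|\lambda|}}{\prod_i(q^{-1};q^{-1})_{m_i}}\operatorname{Prob}\big(\text{$y$ is nilpotent and $f(x,y)=0$}\big),
\end{align*}
where $y$ is uniform in $\End_\cO Q_\lambda$. The natural map
\begin{align*}
\End_\cO Q_\lambda\longrightarrow\End_\cO(x^aQ_\lambda)\times\prod_{i\le a}\Mat_{m_i}(\F_q)
\end{align*}
is surjective, and $y$ is nilpotent if and only if its image is. The condition $x^ah=0$ says that $h$ kills $x^aQ_\lambda$, so the probability factors. If $x^aQ_\lambda$ has $r$ summands, then $|\lambda|=\len(x^aQ_\lambda)+ar+\sum_{i\le a}im_i$. An $m\times m$ matrix is nilpotent with probability $q^{-m}$ \cite{FH1958}, and Euler's identity gives
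\begin{align*}
\sum_{m\ge0}\frac{t^{im}q^{-m}}{(q^{-1};q^{-1})_m}=\frac{1}{(t^iq^{-1};q^{-1})_\infty}.
\end{align*}
This proves \eqref{eq:thick}.

If $a>k$, the coefficient of $t^{k+ar}$ in \eqref{eq:thick} is $[t^k]\hZ_h^{(r)}$ plus coefficients of the $\hZ_h^{(r')}$ with $r'<r$. Induction on $r$ expresses $[t^k]\hZ_h^{(r)}$ through numbers $|\sM_n(x^ah)(\F_q)|$. These do not change if $x^a$ is replaced by $x^a-y^b$ with $b\ge n$.
\end{proof}

Next we present $Q$ as a quotient of $\cO^r$, in the spirit of Friedman and Washington \cite{FW1989}. We abbreviate $h(x,\Gamma)$ to $h(\Gamma)$.

\begin{lemma}\label{le:integral}
We have
\begin{align}\label{eq:integral}
\hZ_h^{(r)}(t)=\frac1{(q^{-1};q^{-1})_r}\int\sum_Mt^{\len(\cO^r/M)}\,d\Gamma.
\end{align}
Here $\Gamma\in\Mat_r(\cO)$ is nilpotent modulo $x$, and $M$ runs over the $\Gamma$-stable $\cO$-submodules of finite colength with $h(\Gamma)\cO^r\subseteq M\subseteq x\cO^r$.
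\end{lemma}

\begin{proof}
Let $\len(Q/xQ)=r$. There are $|Q|^r(q^{-1};q^{-1})_r$ surjective $\cO$-linear maps $\cO^r\to Q$. For each of them, the matrices $\Gamma$ lifting the action of $y$ have measure $|Q|^{-r}$. Every pair $(M,\Gamma)$ with quotient isomorphic to $Q$ arises from exactly $|\Aut Q|$ such maps.
\end{proof}

We now choose $h$ so that the top coefficients of \eqref{eq:integral} see only matrices with eigenvalues close to $\bg$.

\begin{proof}[Proof of Theorem \ref{th:W}]
Put $A:=2\delta+d$ and $B:=A+d+1$. For $D\in\{A,B\}^r$, let
\begin{align*}
h_D:=\prod_{i=1}^r\big((y-\gamma_i)^2-x^{2D_i+1}\big),\qquad
\Psi(t):=\sum_D(-1)^{|\{i:\,D_i=A\}|}\,\hZ^{(r)}_{h_D}(t).
\end{align*}
We compute $\Psi$ by \eqref{eq:integral}. Let $\chi$ be the characteristic polynomial of $\Gamma$.

Suppose that $\val\chi(\gamma_i)\le A$ for some $i$. By the Cayley--Hamilton theorem, $x^A\in(\Gamma-\gamma_i)\cO[\Gamma]$. Hence $(\Gamma-\gamma_i)^2-x^{2D_i+1}$ is $(\Gamma-\gamma_i)^2$ times a unit of $\cO[\Gamma]$. Then $h_D(\Gamma)\cO^r$ does not depend on $D_i$, and $\Gamma$ contributes nothing to $\Psi$.

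We may thus integrate over the set $\Omega$ on which $\val\chi(\gamma_i)>A$ for all $i$. Put $\delta_i:=\sum_{j\ne i}\val(\gamma_i-\gamma_j)$, so that $\delta_i\le\delta$. On $\Omega$, Lagrange interpolation gives $\chi\equiv\prod_i(y-\gamma_i)$ modulo $x^{A+1-\delta}$, whence $\val\chi'(\gamma_i)=\delta_i$. By Hensel's lemma,
\begin{align}\label{eq:theta}
\chi=\prod_i(y-\theta_i),\qquad v_i:=\val(\theta_i-\gamma_i)\ge A+1-\delta_i>\delta+d.
\end{align}
Conversely, \eqref{eq:theta} implies that $\Gamma\in\Omega$. So $\Omega$ is a set of the kind considered in Lemma \ref{le:Weyl}. On it,
\begin{align*}
\val\det h_D(\Gamma)=4\delta+\sum_i\min(2v_i,\,2D_i+1).
\end{align*}
This is at most $H:=4\delta+r(2B+1)$, and it is less than $H-d$ unless $D=(B,\dots,B)$. Therefore only $h:=h_{(B,\dots,B)}$ contributes to the coefficients of $t^{H-d},\dots,t^H$ in $\Psi$.

Since $h\equiv\chi^2$ modulo $x^{d+1}$, we have $h(\Gamma)\equiv0$ modulo $x^{d+1}$. So any $\cO$-lattice $M$ that contains $h(\Gamma)\cO^r$ with colength $k\le d$ lies in $x\cO^r$. Applying $h(\Gamma)^{-1}$ and dualizing, we match the $\Gamma$-stable lattices of this kind with the $\Gamma^{\mathsf T}$-stable sublattices of $\cO^r$ of colength $k$. Transposition preserves $\Omega$, $\chi$ and the measure. We can now apply Lemma \ref{le:Weyl}, noting that $W_k(\theta)=W_k(\bg)$ for $k\le d$.

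With $\tau:=t^{-1}$, the remaining integral over each $\theta_i$ is, modulo $\tau^{d+1}$,
\begin{align*}
q^{-B-1}+\sum_{v\le B}(1-q^{-1})q^{-v}\tau^{2(B-v)+1}=q^{-B-1}\frac{(1-\tau)(1+q\tau)}{1-q\tau^2}.
\end{align*}
We conclude that, modulo $\tau^{d+1}$,
\begin{align*}
\sum_{k=0}^d\tau^k\,[t^{H-k}]\Psi(t)\equiv q^{-\delta}\left(\frac{(1-\tau)(1+q\tau)}{q^B(q-1)(1-q\tau^2)}\right)^{r}\sum_{k=0}^dW_k(\bg)\,\tau^k.
\end{align*}
The prefactor is invertible in $\Q(q)[[\tau]]$. Solving for $W_d(\bg)$ and applying Lemma \ref{le:thick} completes the proof.
\end{proof}

\begin{remark*}
By \eqref{eq:W-Hall}, the alternating sum of $W_n$ over all subsequences of $(\gamma_1,\dots,\gamma_n)$ equals $\langle e_{0,1}*\dots*e_{0,1},1\rangle$, with $n$ factors. This is the number of commuting pairs of strictly upper triangular $n\times n$ matrices divided by $q^{\binom n2}$, that is, the class number of the unitriangular group. So polynomiality of all the counts $|\sM_n(f)(\F_q)|$ in Theorem \ref{th:W} would have implied Higman's conjecture on these class numbers \cite{Hig1960,PS2015}.
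\end{remark*}

\section{An iteration lemma toward Theorem \ref{th:identity}}

Formula \eqref{eq:W-Hall} pairs Hall products with the constant function. We now replace that function by more sensitive ones. For distinct $p_1,p_2,\ldots\in\F_q$, put
\begin{align*}
H_s(Q):=\EE\,\big|\Hom\big(L(p_1x,\dots,p_sx),Q\big)\big|,\qquad H_0:=1.
\end{align*}

\begin{lemma}\label{le:iterate}
Let $X$ be supported on modules of length $d\ge1$. Put $p:=p_{s+1}$, $K:=2(s+d)+1$ and $\partial:=e_{px,K}-e_{px+x^{K-1},K}$. Then
\begin{align*}
\langle\partial*\partial*X,H_s\rangle=2(q-1)\,q^{K+s-1}\,\langle X,H_{s+1}\rangle.
\end{align*}
\end{lemma}

\begin{proof}
Fix a module $Q$ of length $d$ and a realization $L$ of $L(p_1x,\dots,p_sx)$. They have free resolutions of lengths two and one. For $\phi\in\Hom(L,Q)$, the cone $C_\phi$ of a lift of $\phi$ is a free complex in degrees $-2,-1,0$. Put $N_\phi:=\Ext^2(C_\phi,S)$. For every module $M$ we have $\Ext^2(C_\phi,M)=N_\phi\otimes M$, and hence an exact sequence
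\begin{align}\label{eq:exact}
\Ext^1(Q,M)\xrightarrow{\phi^*}\Ext^1(L,M)\to N_\phi\otimes M\to\Ext^2(Q,M)\to0.
\end{align}
Define $\Lambda(M):=\sum_\phi|N_\phi\otimes M|$.

\emph{Step 1.} Let $M$ be finite. Since $L$ and $Q$ are torsion modules, the ranks in their resolutions have alternating sum zero. Thus
\begin{align*}
|\Hom(L,M)|=|\Ext^1(L,M)|,\qquad|\Ext^1(Q,M)|=|\Hom(Q,M)|\,|\Ext^2(Q,M)|.
\end{align*}
The map $\phi$ lifts to $Q_\xi$ if and only if $\phi^*\xi=0$, and then it has $|\Hom(L,M)|$ lifts. By \eqref{eq:exact},
\begin{align}\label{eq:step1}
\sum_{\xi\in\Ext^1(Q,M)}\frac{|\Hom(L,Q_\xi)|}{|\Hom(Q,M)|}=\sum_\phi|\operatorname{coker}\phi^*|\,|\Ext^2(Q,M)|=\Lambda(M).
\end{align}

\emph{Step 2.} Let $\ell:=y-\gamma$ with $\gamma\in\{px,\,px+x^{K-1}\}$. Then $\ell$ is injective on $L$, with cokernel of length $s$. The complex $C_\phi/\ell C_\phi$ of free $\cO$-modules has $H^{-2}=0$, and there is an exact sequence
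\begin{align*}
0\to\ker(\ell|_Q)\to H^{-1}\to L/\ell L\to Q/\ell Q\to H^0\to0.
\end{align*}
Since $N_\phi/\ell N_\phi\simeq\Ext^1_\cO(H^{-1},\cO)$, we obtain
\begin{align}\label{eq:step2}
|N_\phi/\ell N_\phi|=q^s\,\big|Q/(\ell Q+\phi(L))\big|\le q^{s+d}.
\end{align}
Now take $\ell=y-px$. Form $L^+$ by adjoining to $L$ a generator $v$ with $\ell v=\eta$, where $\eta\in L$ is Haar random. The expected number of extensions of $\phi$ to $L^+$ is the expected number of solutions of $\ell w=\phi(\eta)$ in $Q$, namely $|Q/(\ell Q+\phi(L))|$. Therefore
\begin{align}\label{eq:step2b}
\Lambda\big(S/(y-px)\big)=q^s\,\EE\,|\Hom(L^+,Q)|.
\end{align}

\emph{Step 3.} Let $\gamma,\gamma'\in\{px,\,px+x^{K-1}\}$. We use the Koszul complex to describe the extensions of $S/(y-\gamma',x^K)$ by $S/(y-\gamma,x^K)$. The $1$-cocycles are the pairs $(\xi,\alpha)\in(\cO/x^K)^2$ with $(\gamma-\gamma')\xi=0$. The corresponding module $M_{\xi,\alpha}$ has generators $v,w$ and relations
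\begin{align*}
x^Kv=(y-\gamma)v=0,\qquad x^Kw=\xi v,\qquad(y-\gamma')w=\alpha v.
\end{align*}
There are $q^K$ cochains of degree zero, so Lemma \ref{le:Riedtmann} gives
\begin{align*}
\langle e_{\gamma,K}*e_{\gamma',K},\Lambda\rangle=q^{-K}\sum_{(\xi,\alpha):\ (\gamma-\gamma')\xi=0}\Lambda(M_{\xi,\alpha}).
\end{align*}
By \eqref{eq:step2}, the module $N_\phi\otimes M_{\xi,\alpha}$ has length at most $2(s+d)=K-1$. Hence $\Lambda(M_{\xi,\alpha})$ depends only on $M_{\xi,\alpha}/x^{K-1}M_{\xi,\alpha}$. This quotient does not depend on $\gamma$ or $\gamma'$.

The two terms of $\partial*\partial$ with $\gamma=\gamma'$ have sign $+$ and allow every $\xi$. The two terms with $\gamma\ne\gamma'$ have sign $-$ and allow exactly the nonunits. Only the units $\xi$ survive, and for them the quotient above is $S/(y-px,x^{K-1})$. Using \eqref{eq:step2} once more, we get
\begin{align}\label{eq:step3}
\langle\partial*\partial,\Lambda\rangle=2(q^K-q^{K-1})\,\Lambda\big(S/(y-px)\big).
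\end{align}

Finally, apply Lemma \ref{le:Riedtmann} to $(\partial*\partial)*X$, insert \eqref{eq:step1}, \eqref{eq:step3} and \eqref{eq:step2b}, and average over $L$.
\end{proof}

\section{Lattices on four lines}

This is where the cubic \eqref{eq:cubic} appears. The computation was suggested by Kontsevich's description of Hecke operators on the projective line with four marked points \cite{Kon2009}, although we use no result from there.

Let $\bz=(\bp,\bc)\in\F_q^8$ have distinct entries, and let $y$ act on $V:=\F_q((x))^4$ by $\operatorname{diag}(p_1x,\dots,p_4x)$. A \emph{lattice} is an $S$-submodule of $V$ that is free of rank four over $\cO$. Isomorphisms between lattices are given by diagonal matrices.

Let $S_k$ be the space of forms of degree $k$. The ring $S/(G_{\bp})$ embeds in $\cO^4$. Under this map $S_k$ injects for $k\le3$, and $\fm^k$ has image $x^k\cO^4$ for $k\ge3$. The image of an ideal $J\subseteq S$ is denoted by $\overline J$.

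For $c\notin\{p_1,\dots,p_4\}$, put
\begin{align*}
\ell_c:=y-cx,\qquad I_c:=(\ell_c,x^2)=(\ell_c)+\fm^2.
\end{align*}
We write $L\supset_cL'$ if $L\supset L'$ and $L/L'\simeq S/I_c$. If $L$ needs exactly two generators, let $\fa(L)$ be the ideal generated by the coefficients of all relations between two generators. It is a Fitting ideal, so it depends only on $L$.

\begin{lemma}\label{le:neighbors}
A lattice $L$ with exactly two generators is isomorphic to $\overline{I_c}$ if and only if $\fa(L)+\fm^2=I_c$. Moreover, there is a function $\nu$ on lattices, independent of $c$, such that for every lattice $L$,
\begin{align*}
|\{L':L\supset_cL'\}|=|\{L':L'\supset_cL\}|=
\begin{cases}\nu(L)+q^2,&\text{if $L\simeq\overline{I_c}$},\\ \nu(L),&\text{otherwise}.\end{cases}
\end{align*}
\end{lemma}

\begin{proof}
Write $G_{\bp}=\ell_cA+x^2A'$ with $A\in S_3$ and $A'\in S_2$. The relations of $\overline{I_c}$ are generated by $(x^2,-\ell_c)$ and $(A,A')$, so $\fa(\overline{I_c})=I_c$.

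Conversely, let $L$ have exactly two generators. Then it is the cokernel of a matrix $(b_{ij})\in\Mat_2(\fm)$ whose determinant is $G_{\bp}$ times a unit. Suppose that $\fa(L)+\fm^2=I_c$. The linear part of the matrix is $\ell_c$ times a nonzero constant matrix, which has rank one because the determinant has order four. So we may assume that $b_{11}\equiv\ell_c$ modulo $\fm^2$ and that the other entries lie in $\fm^2$. In $S/(b_{11})\simeq\cO$, the determinant has valuation four. Hence $b_{12}$ and $b_{21}$ have valuation two, and $(b_{11},b_{21})=I_c$. Sending the generators to $b_{21}$ and $-b_{11}$ defines a surjection $L\to\overline{I_c}$. It is an isomorphism, as both sides are free of rank four over $\cO$.

The two numbers in the statement count the quotients of $L/\ell_cL$, and the submodules of $\ell_c^{-1}L/L\simeq L/\ell_cL$, that are isomorphic to $\cO/x^2$. They agree by duality. The $\cO$-module $L/\ell_cL$ has length four and has $\len(L/\fm L)$ summands. So its type does not depend on $c$, unless $L$ has exactly two generators. In that case the type is $(2,2)$ if $\fa(L)\subseteq I_c$, and $(3,1)$ otherwise. The respective counts are $q^2+q$ and $q$. Thus we may take $\nu(L):=q^2+q$ if $\fa(L)\subseteq\fm^2$, and $\nu(L):=q$ otherwise.
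\end{proof}

\begin{lemma}\label{le:cubic}
The number of chains $\overline{I_{c_1}}\supset_{c_2}L_2\supset_{c_3}L_3$ with $L_3\simeq\overline{I_{c_4}}$ is
\begin{align*}
q\,\big(|E_{\bz}(\F_q)|-9\big).
\end{align*}
\end{lemma}

\begin{proof}
Write $\ell_i:=\ell_{c_i}$. The lattice $L_2$ contains the image of $I_{c_2}I_{c_1}=(\ell_1\ell_2)+\fm^3$. We have
\begin{align*}
I_{c_1}/I_{c_2}I_{c_1}=\F_q\ell_1\oplus S_2/\F_q\ell_1\ell_2.
\end{align*}
Its quotients isomorphic to $\cO/x^2$ are obtained by killing a line of the second summand other than $\F_qx\ell_1$. Hence $L_2=\overline J$ with $J=\Pi+\fm^3$, where $\Pi\subset S_2$ is any plane that contains $\ell_1\ell_2$ and differs from $\ell_1S_1$. Either $\Pi=\ell_2S_1$, or the members of $\Pi$ have no common factor.

\emph{Case 1: $\Pi=\ell_2S_1$.} Here $I_{c_3}J=\ell_2\ell_3S_1+\fm^4$. On the quotient
\begin{align*}
J/I_{c_3}J=\ell_2S_1\oplus S_3/\ell_2\ell_3S_1,
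\end{align*}
multiplication by $x$ has image $\F_qx^2\ell_2$ and kernel $\F_q\ell_2\ell_3\oplus S_3/\ell_2\ell_3S_1$. The choices of $L_3$ correspond to the planes in this kernel that do not contain $x^2\ell_2$. Thus
\begin{align*}
L_3=\F_q(\ell_2\ell_3+\varepsilon x^2\ell_2)\oplus U\oplus x^4\cO^4,
\end{align*}
where $\varepsilon\in\F_q$, and $U\ne\ell_2S_2$ is a hyperplane of $S_3$ containing $\ell_2\ell_3S_1$.

Compare this with $\overline{I_{c_4}}=\F_q\ell_4\oplus S_2\oplus x^3\cO^4$. The leading term of an isomorphism $\overline{I_{c_4}}\to L_3$ must be a multiple of $\ell_2\ell_3/\ell_4$, which forces $U=(\ell_2\ell_3/\ell_4)S_2$ in $V$. For this $U$, multiplication by $(\ell_2\ell_3+\varepsilon x^2\ell_2)/\ell_4$ is an isomorphism. This $U$ is allowed, since $\ell_3S_2\ne\ell_4S_2$. So Case 1 gives $q$ chains.

\emph{Case 2: $\Pi$ has no common factor.} Now $J$ is generated by $\Pi$, and $S_4=\Pi S_2$. For each point $[P]\in\mathbb{P}(\Pi)$, choose a basis $P,P'$ of $\Pi$ and write
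\begin{align*}
G_{\bp}=AP+A'P',\qquad A,A'\in S_2.
\end{align*}
For $\varepsilon\in\F_q$, put $P_\varepsilon:=P+\varepsilon xP'$ and $A_\varepsilon:=A'-\varepsilon xA$. Then $\overline J$ has generators $P_\varepsilon,P'$, and its relations are generated by
\begin{align}\label{eq:relations}
(P',-P_\varepsilon)\qquad\text{and}\qquad(A,A_\varepsilon).
\end{align}
In particular $\overline J/I_{c_3}\overline J\simeq(\cO/x^2)^2$. The choices of $L_3$ are therefore the images of the ideals $(P_\varepsilon)+I_{c_3}P'$, one for each pair $([P],\varepsilon)$.

As $\ell_3$ does not divide $G_{\bp}$, it does not divide both $P$ and $A'$. By Nakayama's lemma,
\begin{align}\label{eq:m2}
\fm^2=\ell_3\fm+(P_\varepsilon,A_\varepsilon).
\end{align}
By \eqref{eq:relations} and \eqref{eq:m2}, $L_3$ is generated by $P_\varepsilon$ and $\ell_3P'$. In a relation between these two generators, the first coefficient lies in $\fm^2$, and the second ranges over the ideal
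\begin{align*}
\mathfrak{b}:=\{w:\ w\ell_3\in(P_\varepsilon,A_\varepsilon)\}\subseteq\fm.
\end{align*}
Hence $\fa(L_3)+\fm^2=\mathfrak b+\fm^2$.

If a linear form $\ell$ lies in $\mathfrak b+\fm^2$, then $\ell_3\ell\in\Span(P,A')$. The converse also holds, because \eqref{eq:m2} gives $\fm^3\subseteq\ell_3\fm^2+(P_\varepsilon,A_\varepsilon)$. These forms $\ell$ span at most a line. By Lemma \ref{le:neighbors},
\begin{align*}
L_3\simeq\overline{I_{c_4}}&\iff\ell_3\ell_4\in\Span(P,A')\\
&\iff P\ \text{divides}\ \ell_3\ell_4P'-\kappa G_{\bp}\ \text{for some $\kappa\in\F_q$}.
\end{align*}
The last step uses that $P$ and $P'$ are coprime. The condition does not involve $\varepsilon$, so it remains to count the pairs $(\Pi,[P])$.

Suppose that $[P]=[\ell_1\ell_2]$. The condition determines $P'$ modulo $\ell_1\ell_2$ up to a scalar, and the resulting $P'$ is coprime to $\ell_1\ell_2$. This gives one pair.

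Otherwise we take $P'=\ell_1\ell_2$. Then $[P]$ is any point with $P$ coprime to $\ell_1\ell_2$, and it determines $\Pi$. The condition says that $P$ divides $G_{\bc}-\kappa G_{\bp}$ for some $\kappa$. So we count the points of $E_{\bz}(\F_q)$, omitting the six quadratic factors of $G_{\bp}$ and the five quadratic factors of $G_{\bc}$ that are not coprime to $\ell_1\ell_2$.

The total number of chains is $q+q+q(|E_{\bz}(\F_q)|-11)$.
\end{proof}

Write $\Delta=\Delta_{\bp}\Delta_{\bc}$, where each factor acts on four of the coordinates. From now on, $\bz$ and $\bz'$ have sixteen distinct entries. Put
\begin{align*}
X:=\Delta_{\bc}\big(e_{c_4x,2}*e_{c_3x,2}*e_{c_2x,2}*e_{c_1x,2}\big),
\end{align*}
and let $\Sigma_{\bp}(Q):=\EE\,|\Surj(L(p_1x,\dots,p_4x),Q)|$.

\begin{theorem}\label{th:four}
We have
\begin{align*}
\langle X,\Sigma_{\bp}\rangle=q^4(q-1)^7\,\Delta_{\bc}|E_{\bz}(\F_q)|.
\end{align*}
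\end{theorem}

\begin{proof}
The group $\Z^4$ acts freely on lattices through diagonal powers of $x$. Each orbit contains exactly one lattice whose graded pieces for the coordinate flag of $V$ are all equal to $\cO$. Such a lattice is built one coordinate at a time. If $L^-$ is the part already built, the $i$-th step adjoins $\mathbf e_i+v$, where $v$ is taken modulo $L^-$ and $\eta:=(y-p_ix)v$ lies in $L^-$. Thus $\eta$ runs once through $L^-/(y-p_ix)L^-$, which has $q^{i-1}$ elements. The construction of $L(p_1x,\dots,p_4x)$ makes the same choices uniformly at random. So there are $q^6$ orbits, and $L(p_1x,\dots,p_4x)$ is distributed, up to isomorphism, like a uniformly chosen orbit.

Since $S/I_c$ has $q^2-q$ automorphisms, it follows that
\begin{align*}
\langle X,\Sigma_{\bp}\rangle=(q^2-q)^4q^{-6}\,\Delta_{\bc}\big|\{L_0\supset_{c_1}L_1\supset_{c_2}L_2\supset_{c_3}L_3\supset_{c_4}L_4\}/\Z^4\big|.
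\end{align*}
We sum over $L_0$ and $L_4$ by Lemma \ref{le:neighbors}. The terms containing $\nu(L_1)$ do not depend on $c_1$, and those containing $\nu(L_3)$ do not depend on $c_4$. Both are killed by $\Delta_{\bc}$. What remains is $q^4$ times the number of orbits of chains $L_1\supset_{c_2}L_2\supset_{c_3}L_3$ with $L_1\simeq\overline{I_{c_1}}$ and $L_3\simeq\overline{I_{c_4}}$.

The number of orbits of lattices isomorphic to $\overline{I_{c_1}}$ is the index of its stabilizer in $(\cO^\times)^4$. A unit $\alpha_0+\alpha_1x+\cdots$, with $\alpha_i\in\F_q^4$, stabilizes $\F_q\ell_{c_1}\oplus S_2\oplus x^3\cO^4$ if and only if $\alpha_0$ is a scalar and $\alpha_1x\ell_{c_1}\in S_2$. The index is therefore $(q-1)^3q$. By Lemma \ref{le:cubic},
\begin{align*}
\langle X,\Sigma_{\bp}\rangle=(q^2-q)^4q^{-6}\cdot q^4\cdot(q-1)^3q\cdot q\,\Delta_{\bc}|E_{\bz}(\F_q)|,
\end{align*}
as claimed.
\end{proof}

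\section{Assembling Theorem \ref{th:identity}}\label{sec:assemble}

\begin{proof}[Proof of Theorem \ref{th:identity}]
Put
\begin{align*}
(K_1,K_2,K_3,K_4):=(2813,563,113,23),\qquad d:=8+2\sum_iK_i=7032.
\end{align*}
These numbers satisfy $K_i=2\big((i-1)+8+2\sum_{j>i}K_j\big)+1$. With $\partial_i:=e_{p_ix,K_i}-e_{p_ix+x^{K_i-1},K_i}$, four applications of Lemma \ref{le:iterate} give
\begin{align}\label{eq:four-times}
\langle\partial_1*\partial_1*\dots*\partial_4*\partial_4*X,1\rangle=16(q-1)^4q^{3514}\,\langle X,H_4\rangle.
\end{align}

For $\boldsymbol\epsilon\in\{0,1\}^8$, define $\bg=\bg(\bz,\boldsymbol\epsilon)\in(x\cO)^{12}$ by
\begin{align*}
\gamma_{2i-1}:=p_ix+\epsilon_{2i-1}x^{K_i-1},\qquad
\gamma_{2i}:=p_ix+\epsilon_{2i}x^{K_i-1}+x^d,\qquad
\gamma_{13-i}:=c_ix,
\end{align*}
for $1\le i\le4$. The terms $x^d$ make the entries distinct and do not affect $W_d$. Expand $\sum_{\boldsymbol\epsilon}(-1)^{|\boldsymbol\epsilon|}\Delta_{\bc}W_d(\bg)$ by \eqref{eq:W-Hall}. Since $e_{\gamma,\mu}$ depends only on $\gamma$ modulo $x^\mu$, a term vanishes unless
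\begin{align*}
(\mu_1,\dots,\mu_{12})\ge(K_1,K_1,\dots,K_4,K_4,2,2,2,2)
\end{align*}
in every coordinate. Both sides have sum $d$, so they are equal. Our alternating sum is therefore the left-hand side of \eqref{eq:four-times}.

Next we apply $\Delta_{\bp}$. We have $H_4(Q)=\sum_{M\subseteq Q}\Sigma_{\bp}(M)$. By \eqref{eq:surj} and the same argument, $\Delta_{\bp}\Sigma_{\bp}(M)=0$ whenever $\len M<8$. As $X$ is supported in length eight, it follows that $\Delta_{\bp}\langle X,H_4\rangle=\Delta_{\bp}\langle X,\Sigma_{\bp}\rangle$. Theorem \ref{th:four} now yields
\begin{align}\label{eq:W-E}
\sum_{\boldsymbol\epsilon}(-1)^{|\boldsymbol\epsilon|}\,\Delta W_d\big(\bg(\bz,\boldsymbol\epsilon)\big)=16(q-1)^{11}q^{3518}\,\Delta|E_{\bz}(\F_q)|.
\end{align}
The valuations $\val(\gamma_i-\gamma_j)$ depend on $\boldsymbol\epsilon$ alone. So Theorem \ref{th:W} converts \eqref{eq:W-E} into \eqref{eq:identity}, with polynomials $f_s$ of the form \eqref{eq:shape} and $r=12$.

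Over $\C$, the thirteen factors in \eqref{eq:shape} are distinct branches, of types $(a,b)$ and $(2,2D_i+1)$. Their intersection numbers are $2a$ and $4\val(\gamma_i-\gamma_j)$. None of these data depend on $\bz$, which proves (i).
\end{proof}

\section{Theorems \ref{th:main}, \ref{th:every} and \ref{th:top}}

It remains to choose $\bz$ and $\bz'$ so that the $256$ cubics in \eqref{eq:identity} do not cancel. Call $\bz\in\overline\Q^{\,8}$ \emph{good} if its entries are distinct, $E_{\bz}$ is smooth, and $j(E_{\bz})\ne1728$.

\begin{lemma}\label{le:exist}
Every elliptic curve over $\overline\Q$ is isogenous to $E_{\bz}$ for some good $\bz$. There are also good tuples in $\Q^8$.
\end{lemma}

\begin{proof}
After an isogeny, the curve has $j\ne1728$ and an equation $Y^2=X(X^2-aX+b)$ with $b\ne0$. Let $G_{\bp}$ and $G_{\bc}$ be two general members of the family
\begin{align*}
y^4+ax^2y^2+\sigma x^3y+bx^4,\qquad\sigma\in\overline\Q.
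\end{align*}
They have eight distinct roots. The product $(y^2+uxy+vx^2)(y^2-uxy+wx^2)$ belongs to the family if and only if $vw=b$ and $v+w-u^2=a$. Thus $E_{\bz}$ is the cubic $u^2v=v^2-av+b$. The map $(X,Y)=(v,uv)$ is birational onto the given curve. So the cubic has geometric genus one, is smooth, and is isomorphic to that curve.

The good tuples therefore form a nonempty Zariski open set, and such a set has rational points.
\end{proof}

\begin{lemma}\label{le:vary}
Let $\bz$ be good. If one entry of $\bz$ is allowed to vary, then $j(E_{\bz})$ is a nonconstant function of that entry.
\end{lemma}

\begin{proof}
By symmetry, we may vary $c_1$. The determinant \eqref{eq:cubic} is affine linear in $c_1$. At $c_1=p_i$, the cubic contains the line of forms divisible by $y-p_ix$. We thus have a pencil of cubics with a smooth member and at least four reducible members. Blowing up its base points gives a rational elliptic surface, whose singular fibers have Euler numbers adding up to $12$.

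Suppose that $j$ is constant. Then no fiber is multiplicative. By Kodaira's classification \cite{Mir1989}, a reducible additive fiber has Euler number at least $3$, with equality only for type III, where $j=1728$. All four fibers must then be of type III, which contradicts $j(E_{\bz})\ne1728$.
\end{proof}

\begin{lemma}\label{le:choose}
Let $\K$ be a number field and let $\bz\in\K^8$ be good. There is $\bz'\in\K^8$ such that all sixteen entries are distinct and, for every $I\ne\varnothing$, the cubic $E_{\bz^I}$ is smooth and not isogenous to $E_{\bz}$ over $\overline\Q$.
\end{lemma}

\begin{proof}
We choose $z'_1,\dots,z'_8$ in turn. We arrange that, for each $I\ne\varnothing$, the cubic $E_{\bz^I}$ is smooth and $j(E_{\bz^I})$ is nonintegral at some prime where $j(E_{\bz})$ is integral. This suffices, because integrality of $j$ means potentially good reduction, which is invariant under isogeny. It also ensures that $\bz^I$ is good.

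Suppose that $z'_1,\dots,z'_{i-1}$ have been chosen. For each $I$ with largest element $i$, Lemma \ref{le:vary} shows that $j(E_{\bz^I})$ is a nonconstant rational function of $z_i'$ over $\K$. It has a pole on $\mathbb P^1$, and this pole is rational over $\K_{\mathfrak p}$ for infinitely many primes $\mathfrak p$. Choose such a prime for each $I$, so that these primes are distinct and $j(E_{\bz})$ is integral at all of them. By weak approximation, we may take $z_i'\in\K$ close to each pole at the corresponding prime. At the same time we avoid the finitely many values that give a singular cubic or a repeated entry.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:every}]
Choose a good $\bz$ with $E_{\bz}$ isogenous to $E$. Let $\K$ be a number field containing its entries, and take $\bz'$ from Lemma \ref{le:choose}. The identity \eqref{eq:identity} holds modulo almost all primes of $\K$. By Lemma \ref{le:mult},
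\begin{align}\label{eq:nonzero}
\sum_s\alpha_s(u)\,\Delta m_E\big(\sM_{n_s}(f_s(\bz))\big)=\Delta m_E(E_{\bz})=m_E(E_{\bz})\ne0.
\end{align}
Hence $m_E(\sM_n(f))\ne0$ for some $n=n_s$ and $f=f_s(\bz^I)$.

Now let $\sM_{n,g}\subseteq\sM_n(f)$ be the locally closed subset on which the module needs exactly $g$ generators. Such a module receives $q^{Nn}(q^{-N};q)_g$ surjections from $R^{\oplus N}$. Therefore
\begin{align*}
|\Quot_{R^{\oplus N},n}(\F_q)|=\frac{q^{Nn}}{|\GL_n(\F_q)|}\sum_{g=0}^n(q^{-N};q)_g\,|\sM_{n,g}(\F_q)|.
\end{align*}
By Lemma \ref{le:mult}, $m_E(\Quot_{R^{\oplus N},n})$ vanishes only if $w=u^{-N}$ is a root of
\begin{align*}
\sum_{g=0}^n(w;u)_g\,m_E(\sM_{n,g})\in\Q(u)[w].
\end{align*}
This polynomial has degree at most $n$, and its constant term is $m_E(\sM_n(f))\ne0$. So there are at most $n$ such $N$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{th:main} and \ref{th:top}]
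Run the preceding proof with a good $\bz\in\Q^8$, with $\K=\Q$ and with $E=E_{\bz}$. We obtain $f\in\Q[x,y]$ and $n$ such that $m_E(X)\ne0$ for the varieties $X$ in Theorem \ref{th:main}.

The primes of the $m$-th cyclotomic field that lie above primes $p\equiv1\pmod m$ have density one and residue field $\F_p$. So by Lemma \ref{le:mult}, either of the relations excluded in Theorem \ref{th:main} would force $m_E(X)=0$. This proves Theorem \ref{th:main}.

Finally, \eqref{eq:nonzero} shows that for some $s$ the values $m_E(\sM_{n_s}(f_s(\bz^I)))$ are not all equal. The germs $f_s(\bz^I)$ are equisingular by Theorem \ref{th:identity}. Theorem \ref{th:top} now follows from parts (i) and (ii) of Lemma \ref{le:mult}.
\end{proof}

\end{document}
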